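\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\vp}{\varphi}
\newcommand{\Iw}{\mathrm{Iw}}
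\newcommand{\Iarith}{\mathbb{I}_{\mathrm{arith}}}
\DeclareMathOperator{\col}{Col}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[Signed Coleman maps and Perrin-Riou's main conjecture]{A short route to signed Coleman maps and to a divisibility in Perrin-Riou's main conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a motive with Hodge--Tate weights $0$ and $1$ at a non-ordinary prime, B\"uy\"ukboduk and Lei factored Perrin-Riou's regulator through integral Coleman maps, and showed that their reciprocity conjecture yields one containment in Perrin-Riou's main conjecture and in its signed forms. We give shorter proofs. The Coleman map is the sum of a telescoping series, and its image is found by summing a geometric series. The containments come from one triangular system of relations in a dual Selmer group. The structure theory of Kolyvagin systems is not used, and several hypotheses become unnecessary.
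\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is an odd prime and $F$ is a totally real or CM field in which $p$ is unramified. We consider a motive $\mathcal M$ over $F$ whose $p$-adic realization is crystalline and non-ordinary above $p$, with Hodge--Tate weights $0$ and $1$. Abelian varieties with supersingular reduction above $p$ are the main examples.

Pollack \cite{Pol}, Kobayashi \cite{Kob} and Sprung \cite{Spr} developed an integral Iwasawa theory for supersingular elliptic curves. B\"uy\"ukboduk and Lei \cite{BL} extended it to $\mathcal M$. Their main theorem \cite[Theorem~1.5]{BL} derives one containment in Perrin-Riou's main conjecture from a reciprocity conjecture. It builds on a decomposition of the regulator and a comparison of main conjectures \cite[Theorems~1.1 and~1.4]{BL}. The purpose of this article is to reprove all three, taking only definitions from \cite{BL}. There are three simplifications.
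\begin{itemize}
\item The Coleman map is an explicit limit. A single telescoping identity gives its integrality, its convergence and the decomposition of the regulator (Proposition~\ref{prop:telescope}).
\item Its image is determined without the Colmez--Perrin-Riou reciprocity law (Proposition~\ref{prop:image}).
\item The Selmer group is bounded directly from the relations satisfied by a Kolyvagin system (Theorem~\ref{thm:bound}). Cartesian Selmer structures, core ranks, and the existence and rigidity theorems for Kolyvagin systems do not appear.
\end{itemize}
Appendix~\ref{app:compare} says which ideas are borrowed, and from whom. We need some notation before stating the results.

\subsection{Setup and notation}
Let $T$ be a $G_F$-stable $\Zp$-lattice in the $p$-adic realization $V$ of $\mathcal M$. For a compact Galois module $M$, put $M^\dagger=\Hom_{\rm cont}(M,\mu_{p^\infty})$. We fix an isomorphism of groups $\mu_{p^\infty}\cong\Qp/\Zp$ and write $\vee$ for the Pontryagin dual. Let $S$ consist of the infinite places, the places above $p$ and those where $T$ ramifies. Let $G_S$ be the Galois group of the maximal extension of $F$ unramified outside $S$.

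Put $g=\dim\mathrm{Ind}_{F/\QQ}V$. Let $d=g_-$ be the dimension of the $(-1)$-eigenspace of complex conjugation on this space; as in \cite{BL}, $d>0$. Write $\DD_{F_\fp}(T)$ for the Dieudonn\'e module at $\fp\mid p$, regarded as a $\Zp$-module, and put $\DD_p(T)=\bigoplus_{\fp\mid p}\DD_{F_\fp}(T)$. The following hypotheses of \cite{BL} are in force. Only the first two are used in \S\ref{sec:local}.
\begin{description}
\item[(H.F.-L.)] $V$ is crystalline above $p$, with Hodge--Tate weights in $\{0,1\}$.
\item[(H.S.)] The slopes of $\vp$ on $\DD_p(T)$ lie in $(-1,0]$, and $1$ is not an eigenvalue.
\item[(H.Leop)] The weak Leopoldt conjecture \cite[\S1.3]{PR95} holds for $T$.
\item[(H.P.)] $\Fil^0\DD_p(T)$ has rank $d$.
\end{description}

\subsubsection{Iwasawa algebras}
Write $\Gamma=\Gal(\QQ(\mu_{p^\infty})/\QQ)=\Delta\times\overline{\langle\gamma\rangle}$, and let $\chi$ be the cyclotomic character. Put $X=\gamma-1$, $\Lambda=\Zp[[\Gamma]]$, $R=\Zp[[X]]$ and $\fm=(p,X)$. Let $\cH\supset\Lambda$ be the ring of series in $\Qp[\Delta][[X]]$ that converge on the open unit disc. Set
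\[
\omega_n=(1+X)^{p^n}-1\quad(n\ge0),\qquad \Phi_n=\omega_n/\omega_{n-1}\quad(n\ge1).
\]
Let $\|\cdot\|_r$ be the Gauss norm of radius $r$, and put $r_n=p^{-1/(p^n(p-1))}$. A series $G$ is $O(\log^h)$ if $\|G\|_{r_n}=O(p^{hn})$. When $h<1$, such a series vanishes as soon as it is divisible by every $\omega_n$ \cite[\S1.2]{PR94}.

\subsubsection{Isotypic components and characteristic ideals}
For a character $\eta$ of $\Delta$, the $\eta$-component $M^\eta$ of a $\Lambda$-module is an $R$-module. Characteristic ideals are taken over $R$, and are zero for modules that are not torsion.

\subsection{Statements of the results}

\begin{theorem}[Theorem~\ref{thm:decomp} and Proposition~\ref{prop:image} below]\label{thm:A}
Let $\fp\mid p$ and $D=\DD_{F_\fp}(T)$. Let $M_T$ be the logarithmic matrix of \cite{BL}, recalled in \S\ref{sec:matrix}. There is a unique $\Lambda$-homomorphism $\col_T:H^1_\Iw(F_\fp,T)\to\Lambda\otimes D$ such that Perrin-Riou's regulator is
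\[
\cL_T=M_T\cdot\col_T.
\]
The map $\col_T$ is injective, and its image contains $X\Lambda\otimes D$.
\end{theorem}

Written in any $\Zp$-basis of $D$, this is the decomposition in \cite[Theorem~1.1]{BL}.

Now fix a basis of $\DD_p(T)$. Each subset $I\subset\{1,\dots,g\}$ of size $d$ selects $d$ coordinates $\col^I$ of the Coleman map, and these define a signed Selmer group $\Sel_I=\Sel_I(T^\dagger/F(\mu_{p^\infty}))$. To $\cc=\cc_1\wedge\dots\wedge\cc_d\in\bigwedge^dH^1_{\Iw,S}(F,T)$ we attach
\[
L_p(\cc)=\bigwedge_{i=1}^d\cL_T(\loc\cc_i),\qquad L_I(\cc)=\det\big(\col^I(\loc\cc_i)\big)_{1\le i\le d}.
\]
The Explicit Reciprocity Conjecture of \cite[\S3.2]{BL} predicts that the module $\fK(T)$ of Kolyvagin determinants (Definition~\ref{def:K}) contains an element $\cc$ whose dual exponentials compute complex $L$-values. For that element, $L_p(\cc)$ and $L_I(\cc)$ are the functions called $L_p(\mathcal M^*(1))$ and $L_I(\mathcal M^*(1))$ in \cite{BL}. Perrin-Riou's module $\Iarith(T)$, strongly admissible bases and transverse sets $I$ are defined in \S\ref{sec:global}.

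\begin{theorem}[Proved in \S\ref{sec:PR}]\label{thm:B}
Suppose that the basis is strongly admissible, $\eta$ is even and $I$ is transverse. Then
\[
L_p(\cc)^\eta R=\Iarith(T)^\eta\quad\Longleftrightarrow\quad L_I(\cc)^\eta R=\Char\big(\Sel_I^{\vee,\eta}\big).
\]
\end{theorem}

Transversality is the condition imposed on $I$ in \cite[\S3.4]{BL}. For any other $I$, the equality on the right reads $0=0$. The main theorem uses two hypotheses from \cite[\S3.5]{MR}.
\begin{description}
\item[(H1)] $T/pT$ is absolutely irreducible.
\item[(H2)] There is $\tau\in G_{F(\mu_{p^\infty})}$ with $T/(\tau-1)T\cong\Zp$.
\end{description}

\begin{theorem}[Proved in \S\ref{sec:contain}]\label{thm:C}
Assume \textup{(H1)} and \textup{(H2)}, and let $\cc\in\fK(T)$. For every even $\eta$ and every $I$,
\[
L_I(\cc)^\eta R\subset\Char\big(\Sel_I^{\vee,\eta}\big)\qquad\text{and}\qquad L_p(\cc)^\eta R\subset\Iarith(T)^\eta.
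\]
In particular, the Explicit Reciprocity Conjecture implies these containments for $L_I(\mathcal M^*(1))$ and $L_p(\mathcal M^*(1))$.
\end{theorem}

\begin{remark}
In \cite{BL} one also assumes (H3) and (H4) of \cite{MR}, a condition (H.nA) at $p$, a Tamagawa condition (H.Tam) in Appendix~C, and strong admissibility. Theorem~\ref{thm:C} needs none of them.
\end{remark}

\begin{remark}\label{rem:H2}
In \cite{BL}, the module $\Iarith(T)$ is formed with the last term of the Poitou--Tate sequence, which is written there as $H^2_{\Iw,S}(F,T)$. Strictly speaking, that term is the everywhere locally trivial part of $H^2$, and we read the notation in this way. The two modules have the same characteristic ideal if $H^0(F(\mu_{p^\infty})_v,T^\dagger)$ is finite for all finite $v\in S$ prime to $p$. Otherwise the full $H^2$ carries extra local factors, which depend on $S$ and do not belong in the main conjecture.
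\end{remark}

\section{Construction of Coleman maps}\label{sec:local}

In this section $K=F_\fp$ and $D=\DD_K(T)$. By (H.S.), no eigenvalue of $\vp$ lies in $p^{\ZZ}$, and we may fix $h\in(0,1)$ with $\|\vp^n\|=O(p^{hn})$. A crystalline representation that factors through $\Gamma$ is a sum of Tate twists of $\Qp$. Hence $V$ and $V^*(1)$ have no non-zero $G_{K(\mu_{p^\infty})}$-invariants, and $H^2_\Iw(K,T)$ is finite by local duality.

\subsection{Perrin-Riou's regulator map}
We recall the standard description of the regulator. Let $\cB\subset\Qp[[\pi]]$ be the ring of series converging on the open unit disc. The module $\cB\otimes D$ carries the Frobenius $\vp_N(y)=\vp\cdot y(\omega_1(\pi))$, its usual left inverse $\psi$, and the action of $\Gamma$ given by $\sigma(1+\pi)=(1+\pi)^{\chi(\sigma)}$. Put $q=\omega_1(\pi)/\pi$.

The Wach module $N\subset\cB\otimes D$ of $T$ has the following properties; see \cite{Ber04} for (W1) and (W2), and \cite[Theorem~A.3]{Ber03} for (W3).
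\begin{itemize}
\item[(W1)] $N$ is $\Gamma$-stable and finite free over $\Zp[[\pi]]$. Setting $\pi=0$ identifies $N/\pi N$ with $D$.
\item[(W2)] The $\Zp[[\pi]]$-span $\vp^*N$ of $\vp_N(N)$ satisfies $q\,\vp^*N\subset N\subset\vp^*N$.
\item[(W3)] $H^1_\Iw(K,T)\cong N^{\psi=1}$ as $\Lambda$-modules.
\end{itemize}
As in \cite[Appendix~A]{BL}, (W1) fixes the normalization of the lattice $D$.

The Mellin transform $\fM:\cH\to\cB^{\psi=0}$, $G\mapsto G\cdot(1+\pi)$, is an isomorphism, and $G$ is $O(\log^h)$ if and only if $\fM(G)$ is \cite[\S1]{PR94}. If $z$ corresponds to $x$ under (W3), then by definition \cite[\S3.1]{LLZ11}
\[
\cL_T(z)=\fM^{-1}\big((1-\vp_N)x\big)\in\cH\otimes D.
\]
Let $\theta$ be a character of $\Gamma$ of conductor $p^m$, and let $z_m\in H^1(K(\mu_{p^m}),T)$ be the image of $z$. Up to a non-zero scalar depending only on $\theta$, we have \cite[Appendix~B]{LZ}
\begin{equation}\label{eq:interp}
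\theta(\cL_T(z))=\begin{cases}
(1-\vp)(1-p^{-1}\vp^{-1})^{-1}\exp^*(z_0)&\text{if }m=0,\\
\vp^m\sum_{\sigma\in(\ZZ/p^m)^\times}\theta^{-1}(\sigma)\exp^*(z_m^\sigma)&\text{if }m\ge1.
\end{cases}
\end{equation}
Here $\exp^*$ takes values in $\Qp(\mu_{p^m})\otimes\Fil^0D$.

\subsection{Logarithmic matrix}\label{sec:matrix}
The next lemma will be applied both to the logarithmic matrix and to the Wach module.

\begin{lemma}\label{lem:frob}
Let $Q\in R\otimes\End(D)$ satisfy $Q(0)=\vp^{-1}$, and put $Q_n=Q(\omega_{n-1})\cdots Q(\omega_0)$. On the open unit disc, $\vp^nQ_n$ converges to a solution of
\[
U=\vp\,U(\omega_1)\,Q,\qquad U(0)=1.
\]
Every solution on the disc is $O(\log^h)$ and is congruent to $\vp^nQ_n$ modulo $\omega_n$.
\end{lemma}

\begin{proof}
Consecutive terms differ by $\vp^{n+1}(Q(\omega_n)-Q(0))Q_n$. For fixed $r<1$ we have $\|\omega_n\|_r=O(p^{-n})$, so this difference has norm $O(p^{(h-1)n})$. The limit therefore exists, and it satisfies the equation. For any solution, iteration gives $U=\vp^nU(\omega_n)Q_n$. This yields the congruence, and also $\|U\|_{r_n}\le\|\vp^n\|\,\|U\|_{r_0}$.
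\end{proof}

Choose a decomposition $D=\Fil^0D\oplus D'$, and let $\langle a,b\rangle$ act as $a$ on $\Fil^0D$ and as $b$ on $D'$. By Fontaine--Laffaille theory $D=\vp(\Fil^0D)+p\vp(D)$, so $C=\vp\langle1,p\rangle$ is an automorphism of $D$.

\begin{defn}[{\cite[\S2.2]{BL}}]
Put $C_n=\langle1,\Phi_n\rangle C^{-1}$, $B_n=C_n\cdots C_1$ and $B_0=1$. The \emph{logarithmic matrix} is $M_T=\lim\vp^{n+1}B_n$.
\end{defn}

We have $C_n=C_1(\omega_{n-1})$ and $C_1(0)=\vp^{-1}$. Lemma~\ref{lem:frob} with $Q=C_1$ shows that $M_T$ exists and is $O(\log^h)$. Moreover,
\begin{equation}\label{eq:cong}
C_n\equiv\vp^{-1}\pmod{\omega_{n-1}},\qquad M_T\equiv\vp^{n+1}B_n\pmod{\omega_n}.
\end{equation}
In particular $M_T(0)=\vp$, so multiplication by $M_T$ is injective on $\cH\otimes D$.

\subsection{Decomposing Perrin-Riou's regulator map}

\begin{proposition}\label{prop:telescope}
Suppose that $G\in\cH\otimes D$ satisfies the following conditions.
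\begin{itemize}
\item[(a)] $G$ is $O(\log^h)$.
\item[(b)] For each $n\ge0$ there is $G_n\in\Lambda\otimes D$ with $\vp^{-n-1}G\equiv G_n\pmod{\omega_n}$.
\item[(c)] $\theta(G)\in\overline{\QQ}_p\otimes\vp^{n+1}\Fil^0D$ whenever $\theta$ has conductor $p^{n+1}$ with $n\ge1$.
\end{itemize}
Then the elements $c_n=B_n^{-1}G_n$ lie in $\Lambda\otimes D$ and converge there. Their limit $c$ satisfies $G=M_Tc$.
\end{proposition}

\begin{proof}
Put
\[
E_n=\omega_nB_n^{-1}=X\,(\Phi_1C_1^{-1})\cdots(\Phi_nC_n^{-1}).
\]
Each factor $\Phi_iC_i^{-1}=C\langle\Phi_i,1\rangle$ is integral and congruent to $p\vp$ modulo $X$. By (H.S.), $p\vp$ is nilpotent modulo $p$. So the modules $E_n(\Lambda\otimes D)$ form a decreasing chain of closed submodules of $\Lambda\otimes D$, and $E_n\to0$ in the $\fm$-adic topology.

Let $n\ge1$. By (c), the $D'$-component of $G_n$ is divisible by $\Phi_n$, so $C_n^{-1}G_n$ is integral. By \eqref{eq:cong} and (b),
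\[
C_n^{-1}G_n\equiv\vp G_n\equiv\vp^{-n}G\equiv G_{n-1}\pmod{\omega_{n-1}}.
\]
The outer terms are congruent in $\Lambda\otimes D$, because $\Lambda/\omega_{n-1}$ embeds in $\cH/\omega_{n-1}$. Therefore
\[
c_n-c_{n-1}=B_{n-1}^{-1}\big(C_n^{-1}G_n-G_{n-1}\big)\in E_{n-1}(\Lambda\otimes D).
\]
Since $c_0=G_0$, the $c_n$ are integral and converge, and $c-c_n\in E_n(\Lambda\otimes D)$. Multiplying by $B_n$ gives $B_nc\equiv G_n$, hence $M_Tc\equiv G$, modulo $\omega_n$. This holds for all $n$, and $M_Tc-G$ is $O(\log^h)$. Thus $M_Tc=G$.
\end{proof}

\begin{lemma}\label{lem:wach}
If $y\in(\vp^*N)^{\psi=0}$, then $\fM^{-1}(y)$ satisfies \textup{(a)} and \textup{(b)}.
\end{lemma}

\begin{proof}
Lifting a basis of $D$ to $N$, write $N=U\cdot(\Zp[[\pi]]\otimes D)$ with $U(0)=1$. Then $\vp^*N=\vp\,U(\omega_1)\cdot(\Zp[[\pi]]\otimes D)$. The inclusion $N\subset\vp^*N$ says that $U=\vp\,U(\omega_1)Q$ with $Q$ integral. By Lemma~\ref{lem:frob} in the variable $\pi$, the element $y$ is $O(\log^h)$, and $\vp^{-n-1}y$ is integral modulo $\omega_{n+1}(\pi)$. Finally, $\fM$ induces the map
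\[
\cH/\omega_n=\Qp[(\ZZ/p^{n+1})^\times]\longrightarrow\Qp[\ZZ/p^{n+1}]=\cB/\omega_{n+1}(\pi)
\]
given by the inclusion of standard bases. An element with integral image under this map is integral.
\end{proof}

\begin{theorem}\label{thm:decomp}
There is a unique $\Lambda$-homomorphism $\col_T:H^1_\Iw(K,T)\to\Lambda\otimes D$ with $\cL_T=M_T\col_T$. It is injective.
\end{theorem}

\begin{proof}
The element $\cL_T(z)$ satisfies (a) and (b) by Lemma~\ref{lem:wach}, and (c) by \eqref{eq:interp}. Proposition~\ref{prop:telescope} supplies $\col_T(z)$. Uniqueness and linearity hold because $M_T$ is injective. Suppose that $x\ne0$ and $\vp_Nx=x$. The lowest term $\pi^jv$ of $x$ then satisfies $p^j\vp v=v$, which is impossible.
\end{proof}

\subsection{Images of the Coleman maps}

\begin{proposition}\label{prop:image}
The image of $\col_T$ contains $X\Lambda\otimes D$.
\end{proposition}

\begin{proof}
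Let $w\in N$ lift $v\in D$, and put $y=(1+\pi)\vp_N(w)\in(\vp^*N)^{\psi=0}$. Write $\chi(\gamma)=1+pa$. By (W1) and (W2),
\[
Xy=(1+\pi)\vp_N\big((1+\pi)^a\gamma w-w\big)\in(1+\pi)\vp_N(\pi N)\subset\pi N.
\]
On $\pi N/\pi^2N\cong D$ the map $\vp_N$ acts as $p\vp$, so it is topologically nilpotent on $\pi N$. Hence $x=\sum_{n\ge0}\vp_N^n(Xy)$ converges in $N$. From $x=Xy+\vp_Nx$ we get $\psi x=x$. The corresponding class $z$ has $\cL_T(z)=XG$, where $G=\fM^{-1}(y)$.

Now $G$ satisfies (a) and (b) by Lemma~\ref{lem:wach}, and (c) because $XG$ does. So $G=M_Tc$ with $c\in\Lambda\otimes D$, and $\col_T(z)=Xc$. Modulo $X$ we have $G\equiv\vp v$ and $M_T\equiv\vp$, whence $c\equiv v$. By Nakayama's lemma, these elements $c$ generate $\Lambda\otimes D$ as $v$ varies.
\end{proof}

The next statement serves only for Theorem~\ref{thm:B}.

\begin{corollary}\label{cor:image}
The $\eta$-component of the image of $\col_T$ is $\{c\in R\otimes D:c(0)\in W_\eta\}$. Here $W_\eta$ is a lattice in $\Qp\otimes\Fil^0D$ if $\eta\ne1$, and in $(1-\vp)(p\vp-1)^{-1}(\Qp\otimes\Fil^0D)$ if $\eta=1$.
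\end{corollary}

\begin{proof}
By Proposition~\ref{prop:image}, the description holds with $W_\eta$ the set of values $\eta(\col_Tz)=\vp^{-1}\eta(\cL_Tz)$. The classes $z_m$ span $H^1(K(\mu_{p^m}),V)$, because $H^2_\Iw(K,T)$ is finite. The map $\exp^*$ is surjective: its transpose is the Bloch--Kato exponential of $V^*(1)$, which is injective since $p^{-1}$ is not an eigenvalue of $\vp$ on $D$. Now apply \eqref{eq:interp} with $m\le1$.
\end{proof}

\section{Main conjectures}\label{sec:global}

Fix an even character $\eta$ of $\Delta$. Let $\TT=T\otimes\Lambda^\eta$, where $G_F$ acts on $\Lambda$ through the inverse of the tautological character. By Shapiro's lemma,
\[
H:=H^1_{\Iw,S}(F,T)^\eta=H^1(G_S,\TT),\qquad H_p:=\bigoplus_{\fp\mid p}H^1_\Iw(F_\fp,T)^\eta=H^1(F_p,\TT).
\]
By (H.Leop), $H^2(G_S,\TT)$ is torsion and $H$ has rank $d$. Also $H$ is torsion-free, since $T$ has no non-zero $G_{F(\mu_{p^\infty})}$-invariants; see \cite[\S1.3]{PR95}. Maps defined on $H_p$ are applied to $H$ through $\loc:H\to H_p$.

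\subsection{Semi-local decomposition}
Summing over $\fp\mid p$ and using the chosen basis of $\DD_p(T)$, we obtain an injection $\col_T:H_p\to R^g$ with $\cL_T=M_T\col_T$. Put $\col^I=\pr_I\circ\col_T$, where $\pr_I$ is the projection to the coordinates in $I$. By Proposition~\ref{prop:image}, $X$ kills the cokernel of $\col^I$. So
\[
\Char(\coker\col^I)=X^{n(I,\eta)}R\quad\text{for some }n(I,\eta)\ge0.
\]

The basis is \emph{strongly admissible} if every $\pr_I$ is bijective on both $\Qp\otimes\Fil^0\DD_p(T)$ and its image under $(1-\vp)(p\vp-1)^{-1}$. Passing to annihilators turns this into the definition in \cite[\S3.2]{BL}. For such a basis, $n(I,\eta)=0$ by Corollary~\ref{cor:image}. Such bases exist: by (H.P.), one only has to avoid the zeros of finitely many non-zero polynomials on $\mathrm{GL}_g(\Zp)$.

We call $I$ \emph{transverse} if $\col^I$ is injective on $\loc(H)$. Some $I$ is transverse, because $\col_T(H)\subset R^g$ has rank at most $d$.

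\subsection{Modified Selmer groups}
From now on, $v$ runs over $p$, treated semi-locally, and the finite places of $S$ prime to $p$. Let $\alpha:H_p\to R^m$ be $R$-linear with torsion cokernel. Define a Selmer structure $\mathcal F_\alpha$ on $\TT$ by the local condition $\ker\alpha$ at $p$ and $H^1(F_v,\TT)$ at the other $v$. Let $\Sel_\alpha\subset H^1(G_S,\TT^\dagger)$ consist of the classes orthogonal to these conditions, and put $\cX_\alpha=\Sel_\alpha^\vee$.

For $\alpha=\col^I$, the module $\cX_\alpha$ is $\Sel_I^{\vee,\eta}$ by definition. For $m=0$ we write $\cX_0$. By Poitou--Tate duality, $\cX_0$ is the locally trivial part of $H^2(G_S,\TT)$, so it is torsion. Let $f_2$ generate its characteristic ideal. Poitou--Tate duality \cite[Theorem~2.3.4]{MR} also gives the exact sequence
\[
0\longrightarrow\alpha(H_p)/\alpha(H)\longrightarrow\cX_\alpha\longrightarrow\cX_0\longrightarrow0,
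\]
and hence
\begin{equation}\label{eq:PT}
\Char(\cX_\alpha)\cdot\Char(\coker\alpha)=f_2\cdot\Char\big(R^m/\alpha(H)\big).
\end{equation}

\subsection{Perrin-Riou's main conjecture}\label{sec:PR}
The bidual of $\bigwedge^dH$ is free of rank one; let $\varepsilon$ be a generator. At each height-one prime $P$ of $R$, it is the wedge product of a basis of $H_P$. Write $\cc^\eta=f_\cc\,\varepsilon$ with $f_\cc\in R$, and extend $L_p$ and $L_I$ to $\varepsilon$ by linearity. Perrin-Riou's module is
\[
\Iarith(T)^\eta=\cL_T(\det H)\otimes\det(\cX_0)^{-1}=f_2\,L_p(\varepsilon)R.
\]
Localizing at height-one primes shows that $L_I(\varepsilon)$ generates $\Char(R^d/\col^I(H))$. With \eqref{eq:PT}, we obtain
\begin{equation}\label{eq:four}
\begin{aligned}
L_p(\cc)^\eta&=f_\cc\,L_p(\varepsilon),&\qquad\Iarith(T)^\eta&=f_2\,L_p(\varepsilon)R,\\
L_I(\cc)^\eta&=f_\cc\,L_I(\varepsilon),&X^{n(I,\eta)}\Char\big(\Sel_I^{\vee,\eta}\big)&=f_2\,L_I(\varepsilon)R.
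\end{aligned}
\end{equation}
If $\loc$ is not injective on $H$, then $L_p(\varepsilon)$ and all $L_I(\varepsilon)$ vanish, and Theorems~\ref{thm:B} and~\ref{thm:C} are trivial. We therefore assume that it is injective.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
As $I$ is transverse, $L_I(\varepsilon)\ne0$. Since $\det M_T\ne0$, also $L_p(\varepsilon)\ne0$. We have $n(I,\eta)=0$, so by \eqref{eq:four} each of the two equalities says that $f_\cc R=f_2R$.
\end{proof}

\subsection{Kolyvagin determinants and the containments}\label{sec:contain}
Fix a transverse set $I_0$. Let $Z\subset R^d$ be the reflexive hull of $\col^{I_0}(H_p)$. It is free of rank $d$ and contains $\col^{I_0}(H_p)$ with finite index. Choose a rank-one direct summand $\mathbb L\subset Z$, and let
\[
\beta=(\beta_1,\dots,\beta_{d-1}):H_p\longrightarrow Z/\mathbb L\cong R^{d-1}
\]
be induced by $\col^{I_0}$. Its cokernel is finite, and $\mathcal F_\beta$ is the Selmer structure called $\mathcal F_{\mathbb L}$ in \cite{BL}. Define $\Psi:\bigwedge^dH\to H$ by
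\[
\Psi(b_1\wedge\dots\wedge b_d)=\sum_{i=1}^d(-1)^{i-1}\det\big(\beta_j(b_k)\big)_{1\le j<d,\ k\ne i}\;b_i.
\]

\begin{defn}[{\cite[Appendix~C]{BL}}]\label{def:K}
The module $\fK(T)$ consists of those $\cc$ such that, for each even $\eta$, the class $\Psi(\cc^\eta)$ is the leading term of a generalized Kolyvagin system for $(\TT,\mathcal F_\beta)$.
\end{defn}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By \eqref{eq:four}, it suffices to show that $f_2$ divides $f_\cc$ in $R_P$ for each height-one prime $P$. As $\col^{I_0}$ is injective on $H$, the module $\beta(H)$ has rank $d-1$. Choose a basis $b_1,\dots,b_d$ of $H_P$ with $\beta(b_1)=0$ and $b_1\wedge\dots\wedge b_d=\varepsilon$. Put $u=\det(\beta_j(b_k))_{k\ge2}\ne0$. The definition of $\Psi$ and \eqref{eq:PT} give
\[
\Psi(\cc^\eta)=f_\cc\,u\,b_1,\qquad\Char(\cX_\beta)R_P=f_2\,u\,R_P.
\]
Choose $\xi\in\Hom_R(H,R)$ with $\xi(b_1)\in R_P^\times$. Theorem~\ref{thm:bound} shows that $f_2u$ divides $f_\cc u$ in $R_P$. Cancel $u$.
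\end{proof}

\appendix

\section{The bound given by a Kolyvagin system}\label{app:KS}

We keep the notation of \S\ref{sec:global} and assume (H1) and (H2). Fix $\alpha:H_p\to R^m$ with finite cokernel, and put $\cX=\cX_\alpha$. For an $R$-module $A$, write $\TT_A=\TT\otimes_RA$.

\subsection{Kolyvagin systems}
By (H2), there is an $R$-linear surjection $\lambda:\TT\to R$ with kernel $(\tau-1)\TT$. There is also $t_0\in\TT\setminus\fm\TT$ with $\TT_A^{\tau=1}=At_0$ for every $R$-algebra $A$.

A prime $\ell\notin S$ of $F$ has \emph{level $k$} if, for some place above it (which we then fix), $\mathrm{Fr}_\ell$ acts as $\tau$ on $\TT/\fm^k\TT$ and on $\mu_{p^k}$. Let $\iota_\ell$ generate the $p$-part of tame inertia at such a prime. For a finite $R/\fm^k$-algebra $A$ and $y\in H^1(F_\ell,\TT_A)$, define $\partial_\ell(y)\in A$ by $y(\iota_\ell)=\partial_\ell(y)t_0$. With $\iota_\ell$ suitably normalized, the local Tate pairing of $y$ with an unramified class $s\in H^1(F_\ell,\TT_A^\dagger)$ is given by the usual formula (see \cite[\S1.4]{Rub})
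\begin{equation}\label{eq:tame}
\langle y,s\rangle_\ell=s(\mathrm{Fr}_\ell)\big(\partial_\ell(y)t_0\big).
\end{equation}

Let $\kappa_1\in H$ be the leading term of a generalized Kolyvagin system for $(\TT,\mathcal F_\alpha)$, in the sense of \cite[\S3.1]{MR} and \cite[\S3]{Buy}. We use only the following part of the definition. For each $k$ there are $k'\ge k$ and classes
\[
\kappa_n\in H^1(G_{S\cup n},\TT/\fm^k\TT),
\]
indexed by the squarefree products $n$ of primes of level $k'$. The class for $n=1$ is the reduction of $\kappa_1$, and the following hold.
\begin{itemize}
\item[(K1)] At each $v$, the class $\kappa_n$ lies in the image of the local condition of $\mathcal F_\alpha$.
\item[(K2)] $\partial_\ell(\kappa_{n\ell})$ is a unit multiple of $\lambda(\kappa_n(\mathrm{Fr}_\ell))$.
\end{itemize}
The unit in (K2) comes from the finite-singular isomorphism \cite[\S1.2]{MR}.

\begin{theorem}\label{thm:bound}
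For every $\xi\in\Hom_R(H,R)$, we have $\xi(\kappa_1)\in\Char(\cX)$.
\end{theorem}

We shall compare the two sides at points of the open unit disc. We first collect some finite modules that account for all the errors in this comparison.

\subsection{Error terms}
Let $\Omega$ be the extension of $F$ cut out by $T$ and $\mu_{p^\infty}$, and put $\cG=\Gal(\Omega/F)$. For $\sigma$ in the coset $G_\Omega\tau$, define $[\sigma]\in\cX$ by
\[
[\sigma](s)=s(\sigma)(t_0)\qquad(s\in\Sel_\alpha).
\]
This does not depend on the cocycle chosen for $s$, since $\sigma$ fixes $t_0$ and $\mu_{p^\infty}$. Let $\cX'\subset\cX$ be the $R$-span of the $[\sigma]$.

\begin{lemma}\label{lem:finite}\leavevmode
\begin{itemize}
\item[(i)] $\TT/\fm\TT$ and $\TT^\dagger[\fm]$ are absolutely irreducible and have no non-zero $G_F$-invariants.
\item[(ii)] $H^1(\cG,\TT^\dagger)$ is finite, and one power of $\fm$ kills $H^1(\cG,\TT_A)$ for all finite $R$-modules $A$.
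\item[(iii)] $\cX/\cX'$ is finite.
\end{itemize}
\end{lemma}

\begin{proof}
(i) This follows from (H1) unless $T$ has rank one. In that case $T$ is unramified above $p$ by (H.S.), so (H.P.) gives $g_-=g$. Thus $F$ is totally real and $T$ is odd, so $\TT/\fm\TT$ is odd. Inertia above $p$ acts on $\TT^\dagger[\fm]$ by $\chi\eta\bmod p$, which is non-trivial because $\eta$ is even.

(ii) Let $\fg$ be the Lie algebra of $\cG'=\Gal(\Omega/F(\mu_{p^\infty}))\subset\mathrm{GL}(V)$. As $\cG'$ is normal in $\cG$, it acts semisimply on $V$. So does $\fg$, which is therefore reductive. The subspace $V^\fg$ is $\cG$-stable, so either $\fg=0$ or $V^\fg=0$. A reductive Lie algebra has no cohomology in a semisimple module without invariants \cite[Theorem~10]{HS}, so $H^1(\fg,V)=0$ in both cases. This group contains $H^1(\cG',V)$ \cite[V.2.4.10]{Laz}. Hence $H^1(\cG',V/T)$ is finite, and likewise $H^1(\cG',T^\dagger)$.

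By Shapiro's lemma, $H^1(\cG,\TT_{R^\vee})$ and $H^1(\cG,\TT^\dagger)$ are direct summands of these two finite groups. Any finite $A$ embeds in some $(R^\vee)^r$. By (i), the tensor product of $\TT$ with the quotient has no invariants. So $H^1(\cG,\TT_A)$ embeds in $H^1(\cG,\TT_{R^\vee})^r$.

(iii) Let $s\in\Sel_\alpha$ be killed by $\cX'$. For $\rho\in G_\Omega$ we have $s(\rho)=s(\rho\tau)-s(\tau)$. So every element of the $R$-span of $s(G_\Omega)$ vanishes on $t_0$. This span is $G_F$-stable. If it were non-zero, it would contain $\TT^\dagger[\fm]$ by (i), contrary to $t_0\notin\fm\TT$. Thus $s$ lies in the finite group $H^1(\cG,\TT^\dagger)$.
\end{proof}

Choose $t$ so that $\fm^t$ kills the groups $H^1(\cG,\TT_A)$ above, the modules $\cX/\cX'$ and $\coker\alpha$, and the maximal finite submodules of $H^2(G_S,\TT)$ and of all $H^2(F_v,\TT)$. Let $\delta$ be either $p^{2t}$ or $X^{2t}$.

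For $x\in\overline{\QQ}_p$ with $|x|<1$, let $\cO$ be the ring of integers of $\Qp(x)$, with uniformizer $\varpi$ and $\ord(\varpi)=1$. We make $\cO$ an $R$-algebra by $X\mapsto x$, and write $\ord(a)=\ord(a(x))$ for $a\in R$. Put $T_k=\TT_{\cO/\varpi^k}$. Let $L_v\subset H^1(F_v,\TT_\cO)$ be the $\cO$-span of the image of the local condition at $v$.

\begin{lemma}\label{lem:special}
The following hold for all but finitely many $x$.
\begin{itemize}
\item[(i)] $H\otimes_R\cO\to H^1(G_S,\TT_\cO)$ is injective, and $\delta$ kills its cokernel.
\item[(ii)] $\delta$ kills the torsion submodule of $H^1(F_v,\TT_\cO)/L_v$.
\item[(iii)] For $A=\cO/\varpi^j$, the group $\Sigma_j$ of classes in $H^1(G_S,T_j^\dagger)$ orthogonal to all $L_v$ is dual to $\cX\otimes_RA$.
\end{itemize}
\end{lemma}

\begin{proof}
Multiplication by $X-x$ on $\TT\otimes_{\Zp}\cO$ gives, globally and locally, an exact sequence
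\[
0\to H^1(\TT)\otimes_R\cO\to H^1(\TT_\cO)\to\big(H^2(\TT)\otimes_{\Zp}\cO\big)[X-x]\to0.
\]
Discard the zeros of the characteristic series of the torsion submodules of the groups $H^2(\TT)$. The last term then comes from the maximal finite submodule, so $\fm^t$ kills it. This proves (i), and (ii) for $v\ne p$. At $p$, the quotient in (ii) is an extension of this term by $\alpha(H_p)\otimes_R\cO$. The torsion of the latter is $\mathrm{Tor}_1^R(\coker\alpha,\cO)$, which $\fm^t$ also kills.

For (iii), note that $\TT_A^\dagger=\Hom_R(A,\TT^\dagger)$ has no invariants for any finitely generated $R$-module $A$, by Lemma~\ref{lem:finite}(i). So $A\mapsto H^1(G_S,\TT_A^\dagger)$ is left exact, and therefore equals $\Hom_R(A,H^1(G_S,\TT^\dagger))$. Under this identification, $\Sigma_j=\Hom_R(A,\Sel_\alpha)=(\cX\otimes_RA)^\vee$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bound}}
We may assume that $a=\xi(\kappa_1)$ is non-zero. Let $\nu$ and $\nu'$ be the minimal numbers of generators of $\cX'$ and $\cX/\cX'$. Take $x$ as in Lemma~\ref{lem:special} with $(\delta a)(x)\ne0$, and take $k>\ord(\delta^2a)$. Map the classes $\kappa_n$ attached to $k$ into $H^1(G_{S\cup n},T_k)$.

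\smallskip
\emph{Step 1: measuring divisibility.}
The $\cO$-span of $\kappa_n(G_\Omega)$ is $G_F$-stable. By Lemma~\ref{lem:finite}(i) and Nakayama's lemma, it equals $\varpi^{e(n)}T_k$ for some $0\le e(n)\le k$. Modulo $\varpi^{e(n)}$, the class $\kappa_n$ is inflated from $\cG$. Hence
\begin{equation}\label{eq:div}
\delta\kappa_n\ \text{ maps to }0\text{ in }\ H^1(G_{S\cup n},T_{e(n)}).
\end{equation}
Put $e_0=e(1)$. By \eqref{eq:div} and Lemma~\ref{lem:special}(i), $\delta^2\kappa_1$ is divisible by $\varpi^{e_0}$ in $H\otimes_R\cO$. Applying $\xi$ gives
\begin{equation}\label{eq:start}
e_0\le\ord(\delta^2a)<k.
\end{equation}
Put $j=k-e_0$ and $A=\cO/\varpi^j$.

\smallskip
\emph{Step 2: choosing primes.}
We construct $\sigma_1,\dots,\sigma_\nu\in G_\Omega\tau$ and distinct primes $\ell_1,\dots,\ell_\nu$ of level $k'$. Writing $n_i=\ell_1\cdots\ell_i$ and $e_i=e(n_i)$, we shall arrange that
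\begin{equation}\label{eq:chain}
e_i\le\ord\partial_{\ell_i}(\kappa_{n_i})\le e_{i-1}.
\end{equation}
Suppose that the first $i-1$ have been chosen. Consider the two functions on $G_\Omega\tau$ given by
\[
\sigma\mapsto\lambda(\kappa_{n_{i-1}}(\sigma))\bmod\varpi^{e_{i-1}+1},\qquad
\sigma\mapsto[\sigma]\bmod\Big(\fm\cX'+\sum_{r<i}R[\sigma_r]\Big).
\]
Neither is identically zero, because $e_{i-1}<k$ and $i\le\nu$. In terms of $\rho=\sigma\tau^{-1}\in G_\Omega$, each is a constant plus a homomorphism to a finite $p$-group. So each vanishes on a set of relative measure at most $1/p$. Since $p>2$, there is a point $\sigma_i$ where neither vanishes.

Take a finite Galois extension of $F$ that trivializes $\TT/\fm^{k'}\TT$, $\mu_{p^{k'}}$, the class $\kappa_{n_{i-1}}$ and the finitely many classes of $\Sigma_j$. By Chebotarev's theorem, there is a new prime $\ell_i\notin S$ whose Frobenius in this extension is $\sigma_i$. Then (K2) gives the second inequality in \eqref{eq:chain}. The first holds because inertia at $\ell_i$ lies in $G_\Omega$. After $\nu$ steps, the $[\sigma_i]$ generate $\cX'$ by Nakayama's lemma.

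\smallskip
\emph{Step 3: a triangular system of relations.}
Fix $i$ and write $e=e_i$. By \eqref{eq:div}, $\delta\kappa_{n_i}$ is the image of some $y\in H^1(G_{S\cup n_i},T_{k-e})$ under $\varpi^e:T_{k-e}\to T_k$. By (K1), the localization of $\delta\kappa_{n_i}$ at $v$ is the reduction of some $l\in L_v$. Take the cohomology of the exact sequence
\[
0\longrightarrow\TT_\cO\xrightarrow{(\varpi^e,\,1)}\TT_\cO\oplus T_{k-e}\xrightarrow{(1,\,-\varpi^e)}T_k\longrightarrow0.
\]
It yields $l'\in H^1(F_v,\TT_\cO)$ that reduces to the localization of $y$ and satisfies $\varpi^el'=l$. By Lemma~\ref{lem:special}(ii), $\delta l'\in L_v$.

Since $j\le k-e$, we may form $y_i=\delta y\bmod\varpi^j$. We have just seen that it is orthogonal to $\Sigma_j$ at every $v$. The local Tate pairings of $y_i$ with a class of $\Sigma_j$ sum to zero. By \eqref{eq:tame} and Lemma~\ref{lem:special}(iii), this means that
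\[
\sum_{r\le i}[\sigma_r]\otimes\partial_{\ell_r}(y_i)=0\quad\text{in }\cX\otimes_RA.
\]
By \eqref{eq:chain}, the diagonal coefficient $\partial_{\ell_i}(y_i)$ is the reduction of an element of $\cO$ of valuation at most $2\ord(\delta)+e_{i-1}-e_i$. This number bounds the length that $[\sigma_i]$ adds to the $A$-span of $[\sigma_1],\dots,[\sigma_{i-1}]$. Summing over $i$, the $A$-span of all the $[\sigma_i]$ has length at most $2\nu\ord(\delta)+e_0$. The quotient of $\cX\otimes_RA$ by this span is $(\cX/\cX')\otimes_RA$, of length at most $\nu'\ord(\delta)$. With \eqref{eq:start} and $w=2\nu+\nu'+2$, we obtain
\[
\length_\cO(\cX\otimes_RA)\le\ord(\delta^wa).
\]

\smallskip
\emph{Step 4: varying $k$, $x$ and $\delta$.}
As $k\to\infty$, so does $j$, by \eqref{eq:start}. The same bound therefore holds for $\cX\otimes_R\cO$. A generator $f$ of $\Char(\cX)$ divides every element of the Fitting ideal of $\cX$, so $\ord(f)\le\length_\cO(\cX\otimes_R\cO)$. Hence
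\[
|(\delta^wa)(x)|\le|f(x)|\quad\text{for all but finitely many }x,
\]
where $w$ does not depend on $x$. Apply Weierstrass preparation to both series. Letting $x$ approach each zero of $f$ shows that the distinguished polynomial of $f$ divides that of $\delta^wa$. Letting $|x|\to1$ shows the same for the powers of $p$. So $f$ divides $\delta^wa$. This holds for $\delta=p^{2t}$ and for $\delta=X^{2t}$, which have no common factor. Therefore $f$ divides $a$. \qed

\section{Comparison with earlier work}\label{app:compare}

\subsection{Coleman maps}
The logarithmic matrix is due to Sprung \cite{Spr} for elliptic curves, and to B\"uy\"ukboduk and Lei in the present generality. The use of Wach modules goes back to Berger \cite{Ber03} and to Lei, Loeffler and Zerbes \cite{LLZ10,LLZ11}. Conditions (a)--(c) are also the inputs of \cite[\S2.3]{BL}, and Lemma~\ref{lem:wach} is proved by the same iteration as the integrality lemma of \cite[Appendix~A]{BL}.

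From these inputs, \cite{BL} performs $n$ successive divisions at level $n$, works modulo the kernel of $B_n$ on $(\Lambda/\omega_n)\otimes D$, and then identifies the inverse limit of the quotients. Proposition~\ref{prop:telescope} replaces these steps by the formula for $c_n-c_{n-1}$. The closest argument we know is the induction with adjugate matrices that Gajek-Leonard and Lei \cite[\S3]{GL} apply to Mazur--Tate elements in rank two; it also passes through such an inverse limit.

In \cite{LLZ11} and \cite[\S2.5]{BL}, the image of the Coleman map is obtained from the determinant of the regulator, which requires the Colmez--Perrin-Riou reciprocity law. We use instead the classical device, familiar from the work of Coleman and Perrin-Riou, of inverting $1-\vp$ by a geometric series.

\subsection{Kolyvagin systems}
The Selmer structure $\mathcal F_{\mathbb L}$, the module $\fK(T)$ and the comparison of main conjectures through Poitou--Tate duality are those of \cite{BL}; the last follows Kobayashi \cite{Kob}. The proof in \cite[Appendix~C]{BL} checks cartesian properties and computes a core rank in order to apply the deformation theory of \cite{Buy}, which rests on the structure theory of \cite{MR}. That theory is also what addresses the existence of Kolyvagin systems and the equality of characteristic ideals for a generator. Theorem~\ref{thm:C} needs neither statement, and we do not reprove them. For a recent treatment of the structure theory for cartesian Selmer structures, see \cite{Ang}.

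The methods of Appendix~\ref{app:KS} are classical. The telescoping choice of primes is Kolyvagin's, in the form given by Rubin \cite[Chapter~5]{Rub}, and the Lie algebra argument follows \cite[Appendix~C]{Rub}. The simultaneous Chebotarev argument and the specialization to discrete valuation rings are adapted from \cite[\S3.6 and \S5.3]{MR}; see also \cite{How}. The argument is short here because every error, including the failure of the Coleman map to be surjective, is killed both by a power of $p$ and by a power of $X$. One element $\delta$ absorbs them all and drops out at the end.

\end{document}
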